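\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mainres}{Main Results}
\newtheorem*{keylem}{Key Lemma, precise version}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A Giant Component of Colourings down to the Shattering Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Call two proper $k$-colourings of a graph adjacent if they differ at exactly one vertex. Let $G$ be a triangle-free graph with $n$ vertices and large maximum degree $\Delta$, and let $k\ge(1+\eps)\Delta/\ln\Delta$. We prove that all but a $1/n$ fraction of the $k$-colourings of $G$ lie in one connected component, at distance $O(n/\eps)$ from each other, provided that $\Delta$ is at least a suitable power of $\ln n$ or that $G$ has girth at least $(\ln\Delta)^5+3\ln\ln n/\ln\Delta$. Both conditions have the right form as functions of $n$. The bound on $k$ matches the point at which the colourings of a random graph shatter. A giant component in this range was known for random graphs, while the corresponding general results for fixed graphs need $\Delta+1$ colours.
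\end{abstract}

\section{Introduction}

A triangle-free graph of maximum degree $\Delta$ can be properly coloured with $(1+o(1))\Delta/\ln\Delta$ colours~\cite{Mol19}, far fewer than a greedy argument requires. With so few colours, can we still walk from one colouring to another, changing one vertex at a time? Not always, since there may be colourings in which no vertex can change. We show that under mild conditions such a walk exists between almost all pairs of colourings.

A \emph{$k$-colouring} always means a proper colouring with colours from $[k]=\{1,\dots,k\}$. The graph $\C(G,k)$ has the $k$-colourings of $G$ as its vertices, two being adjacent if they differ at exactly one vertex. Moving along an edge of $\C(G,k)$ is a \emph{recolouring step}. A colouring is \emph{frozen} if it admits no such step. A \emph{palette} is a set of colours, and it is \emph{spare} if the current colouring uses none of them.

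\begin{mainres}
For every $\eps\in(0,1]$ there is $\Delta_0$ such that the following hold for all $\Delta\ge\Delta_0$.
\begin{enumerate}
\item[\rm 1.] {\rm(\textbf{Key Lemma})} If a colouring is made of blocks with separate palettes, then one spare palette lets us pass to any other such colouring whose blocks cross them evenly. (A precise version is in Subsection~\ref{ideas}.)
\item[\rm 2.] {\rm(\textbf{Main Theorem})} Let $G$ be a triangle-free graph with $n$ vertices and maximum degree $\Delta$, and let $k\ge(1+\eps)\Delta/\ln\Delta$. Suppose that
\[
\text{\rm(a)}\quad \Delta\ge(\ln n)^{20/\eps},\qquad\text{or}\qquad
\text{\rm(b)}\quad \operatorname{girth}(G)\ge(\ln\Delta)^5+\frac{3\ln\ln n}{\ln\Delta}.
\]
Then $G$ has a $k$-colouring $\tau$ such that all but at most a $1/n$ fraction of the $k$-colourings of $G$ are within distance $13n/\eps$ of $\tau$ in $\C(G,k)$.
\item[\rm 3.] {\rm(\textbf{Sharpness Observation})} Let $\Delta/\ln\Delta\le k\le\Delta+1$ and $g\ge4$. There is a graph $G$ with maximum degree $\Delta$, girth at least $g$, and $n$ vertices, where $\ln\ln n\le3g\ln\Delta$, such that no component of $\C(G,k)$ contains more than an $\exp(-n^{1/4})$ fraction of the colourings.
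\end{enumerate}
\end{mainres}

For fixed $\Delta$ and growing $n$, the Observation shows that the girth in (b) is best possible up to a constant factor. With $g=4$ it shows that the exponent in (a) cannot be replaced by $1/12$. The same construction shows that $\C(G,k)$ can be disconnected however large the girth is, so some colourings have to be excluded. Finally, for $k\le(\frac12-\eps)\Delta/\ln\Delta$ a graph of large girth may have no $k$-colouring at all~\cite{Bol}.

\medskip
For general graphs, $\C(G,k)$ is connected when $k\ge\Delta+2$~\cite{Jer}, and it then has diameter at most $2n$~\cite{CCC}. For $k=\Delta+1\ge4$ and connected $G$, Feghali, Johnson, and Paulusma~\cite{FJP} proved that the unfrozen colourings form one component. Bonamy, Bousquet, and Perarnau~\cite{BBP} showed that frozen colourings are rare when $n$ is large compared with $\Delta$. Cambie, Cames van Batenburg, Cranston, van den Heuvel, and Kang~\cite{CCCHK} extended both statements to lists of size $\deg(v)+1$. They also showed that shortening one list can shatter the space. Connectivity also holds when $k$ exceeds the degeneracy by two~\cite{DFFV}, but this gains nothing for regular graphs.

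Random graphs of average degree $d$ behave very differently. Achlioptas and Coja-Oghlan~\cite{AC} proved that their colourings shatter into exponentially many small clusters once $k$ drops below about $d/\ln d$, and Molloy~\cite{Mol18} located the threshold at which most vertices freeze. Above this point, Anastos, Frieze, and Pegden~\cite{AFP} found a giant component for $k\ge cd/\ln d$ with $c>3/2$. Anastos and Frieze~\cite{AF} then proved connectivity for $k\ge(1+o(1))d/\ln d$.

Hurley and Pirot~\cite{HP} began the study of this range for fixed graphs, and theirs is the closest earlier work. For $k\ge(1+\eps)\Delta/\ln\Delta$, and under degree and girth conditions of the same kind as (a) and (b), they showed that in a typical colouring the colour of any given vertex can be changed by altering few vertices. That is a local statement. It leaves open whether two typical colourings can be joined to each other, and this is the problem that the Main Theorem settles. We know of no earlier result that gives a giant component for all regular graphs of large girth with $k\le\Delta$.

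\medskip
The Main Theorem can also be read as a statement about the Glauber dynamics, the Markov chain that repeatedly tries to give a random vertex a random colour. Started from $\tau$, this chain converges to the uniform distribution on the component of $\tau$. That distribution is within total variation distance $1/n$ of the uniform distribution on all colourings. We make no claim about the rate of convergence.

\subsection{Proof Ideas}\label{ideas}

Our Key Lemma resembles that of~\cite{CCCHK}, which says that one surplus colour at one vertex is enough to connect all colourings. Its proof carries the surplus to where it is needed, gives a vertex its target colour, and deletes that vertex. The smaller instance still has a surplus, so the process repeats.

That lemma does not apply when $k$ is far below $\Delta$. We work with a spare palette rather than a surplus colour, and a block of vertices rather than a single vertex. Moving a block onto the spare palette frees other colours, and these form the next spare palette. Moving whole colour classes onto unused colours is an old device, used for instance in~\cite{AFP}.

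\begin{keylem}
Let $P_1,\dots,P_M$ and $Q_1,\dots,Q_m$ be partitions of $V(G)$ with $\chi(G[P_i\cap Q_j])\le w$ for all $i,j$, and let $k\ge(m+1)Mw$. Let $\tau$ be a $k$-colouring that uses disjoint palettes of size at most $Mw$ on $Q_1,\dots,Q_m$. Let $\alpha$ be a $k$-colouring with $\alpha(P_i)\subseteq C_i$ for all $i$, where $C_1,\dots,C_M,S$ are disjoint subsets of $[k]$, each of size at least $mw$. Then $\alpha$ can be recoloured to $\tau$ so that each vertex changes at most four times.
\end{keylem}

A typical colouring has no spare palette, so the main work is to make one. What it does have is a few available colours at almost every vertex. Under (a), we use these to park a small group of colour classes, and then bring the group back with fewer colours. The Key Lemma does the rest.

Under (b) this approach fails, because for any fixed palette a very large graph may contain a region where that palette is overused. Instead we empty a new palette before each block is moved, using a random process. Large girth makes the neighbours of a vertex independent in this process, once we prescribe what the vertex itself does. The vertices at which the process fails induce a subgraph of small degeneracy, and they wait on a palette of their own until the end.

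\subsection{Organisation}

Section~\ref{key} proves the Key Lemma and a companion for degenerate subgraphs. Section~\ref{random} collects facts about uniformly random colourings. Section~\ref{main} proves the Main Theorem, and Section~\ref{sharp} gives the examples and some questions.

\section{Proof of the Key Lemma}\label{key}

Suppose that a palette is spare and that $G[X]$ has a colouring from this palette. Then we can install that colouring on $X$ one vertex at a time, in any order. We call this \emph{moving $X$ onto} the palette.

\begin{proof}[Proof of the Key Lemma]
Move $P_1$ onto $S$, using a separate set of $w$ colours for each $P_1\cap Q_j$. Now $C_1$ is spare, so we can move $P_2$ onto $C_1$ in the same way, then $P_3$ onto $C_2$, and so on. At the end, $Q_1,\dots,Q_m$ use disjoint palettes of size at most $Mw$.

Whenever this last property holds, at least $k-mMw\ge Mw$ colours are unused. For $j=1,\dots,m$ in turn, move $Q_j$ onto unused colours, copying the colour classes of $\tau$ on $Q_j$. This preserves the property. We reach a colouring with the same classes as $\tau$ and at least one unused colour.

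It remains to rename the classes. If the target colour of a wrongly coloured class is unused, move the class there. If there is no such class, then the wrongly coloured classes form cycles, each class waiting for the colour of the next. Move one class of a cycle to an unused colour, move the rest of the cycle to their targets in turn, and then move the first class to its target. Renaming changes each vertex at most twice, which makes four changes in all.
\end{proof}

The next lemma is a form of the usual argument for $t$-degenerate graphs with $2t+1$ colours; compare~\cite{Cer}.

\begin{lem}\label{degen}
Let $\alpha$ be a colouring of $G$, let $G[Z]$ be $t$-degenerate, and let $W$ be a set of $2t+1$ colours that $\alpha$ does not use outside $Z$. By recolouring each vertex of $Z$ at most once, and no other vertex, we can reach a colouring in which all of $Z$ has colours in $W$.
\end{lem}

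\begin{proof}
Order $Z$ so that each vertex has at most $t$ earlier neighbours. In this order, choose $\beta(z)\in W$ different from $\alpha(y)$ and $\beta(y)$ for all earlier neighbours $y$ of $z$. Now install the colours $\beta(z)$ in the reverse order. When $z$ changes, its earlier neighbours still have their $\alpha$-colours and its later neighbours have their $\beta$-colours. None of these equals $\beta(z)$.
\end{proof}

\section{Random Colourings of Triangle-Free Graphs}\label{random}

\begin{remark}
In this section and the next, $\eps$ is fixed, $\Delta$ is sufficiently large, and asymptotic notation refers to $\Delta\to\infty$, with constants that may depend on $\eps$. All graphs are triangle-free with maximum degree at most $\Delta$. If $k\ge\Delta+2$, then $\C(G,k)$ has diameter at most $2n$~\cite{CCC} and there is nothing to prove. So we assume $(1+\eps)\Delta/\ln\Delta\le k\le\Delta+1$.
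\end{remark}

We use the parameters
\[
\ell=\lceil\Delta^{\eps/10}\rceil,\qquad
t=\Big\lfloor\frac{\Delta}{(\ln\Delta)^2}\Big\rfloor,\qquad
m=\Big\lceil\frac{10}{\eps}\Big\rceil,\qquad
q=\Big\lceil\frac{(1+\eps/4)\Delta}{m\ln\Delta}\Big\rceil .
\]

We need two standard tools (see~\cite{MR,DR}). The first is the Chernoff bound. Let $Y$ be a sum of independent, or negatively associated, variables with values in $[0,1]$, and let $\E Y\le\mu$. Then
\[
\Pr(Y\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3}\ \ (0<\delta\le1),\qquad
\Pr(Y\ge x)\le2^{-x}\ \ (x\ge6\mu),
\]
and $\Pr(Y\le\E Y/2)\le e^{-\E Y/8}$. This includes hypergeometric $Y$.

The second is the Local Lemma, in the following form. Consider finitely many events determined by independent variables. Suppose that for each event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/8$. Then with positive probability none of the events occurs.

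Our first lemma is the coupon collector estimate of Molloy~\cite{Mol19}. The symbol $\bot$ stands for `no colour'.

\begin{lem}\label{coupon}
Let $A$ be a palette with $|A|\ge t$, and let $D\le(1-\eps/4)|A|\ln\Delta$. Let $X_1,\dots,X_D$ be independent, each equal to a colour or to $\bot$, with $\Pr(X_i=c)\le\ell^{-1/2}$ for all $i$ and all $c\in A$. With probability at least $1-e^{-\ell^2/4}$, at least $\ell^2$ colours of $A$ are missed by all the $X_i$.
\end{lem}

\begin{proof}
Put $\rho=\ell^{-1/2}$, and let $Y$ count the missed colours of $A$. We have $1-p\ge e^{-p/(1-\rho)}$ for $0\le p\le\rho$. So by convexity,
\[
\E Y\ge\sum_{c\in A}\exp\Big(-\frac{\sum_i\Pr(X_i=c)}{1-\rho}\Big)
\ge|A|\exp\Big(-\frac{D}{(1-\rho)|A|}\Big)\ge(1-o(1))\,t\,\Delta^{-1+\eps/4}\ge2\ell^2 .
\]
The indicators of the events `$c$ is missed' are negatively associated~\cite{DR}, so the Chernoff bound finishes the proof.
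\end{proof}

Given a colouring $\sigma$, let $L(v)=[k]\setminus\sigma(N(v))$. Call $v$ \emph{short} if $|L(v)|<\ell$, \emph{poor} if $|L(v)|<\ell^2$, and \emph{crowded} if it has at least $t$ short neighbours.

Let $\sigma$ be uniformly random and let $I$ be an independent set. The colours outside $I$ determine $L(u)$ for all $u\in I$. Given those colours, the $\sigma(u)$ for $u\in I$ are independent and uniform on the sets $L(u)$. We apply this with $I=N(v)$, which is independent as there are no triangles.

Reveal the colours outside $N(v)$, and then the colours of the short neighbours of $v$. If $v$ is not crowded, the latter colours avoid a palette $A$ with $|A|\ge k-t$. Lemma~\ref{coupon} applies to $A$ and the remaining neighbours. So, whatever was revealed,
\begin{equation}\label{notcrowded}
\text{if $v$ is not crowded, then $v$ is poor with probability at most $e^{-\ell^2/4}$.}
\end{equation}
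The same argument works when $\sigma$ is a uniformly random colouring of $G-v$.

Write $z(G)$ for the number of $k$-colourings of $G$. The next lemma and its proof are known~\cite{BBCK,HP,Mar}, and use the counting method of Rosenfeld~\cite{Ros}. We include the proof to have it with our parameters.

\begin{lem}\label{count}
For every vertex $v$ of $G$ we have $z(G)\ge\frac14\ell^2\,z(G-v)$.
\end{lem}

\begin{proof}
We use induction on $|V(G)|$, the graph with no vertices having one colouring. Let $\sigma$ be a uniformly random colouring of $G-v$. By induction, a given neighbour $u$ of $v$ is short with probability at most $\ell\,z(G-v-u)/z(G-v)\le4/\ell$. Since $4\Delta/\ell\le t/2$, Markov's inequality shows that $v$ is crowded with probability at most $1/2$. By~\eqref{notcrowded}, we get $z(G)/z(G-v)=\E|L(v)|\ge\ell^2/4$.
\end{proof}

\begin{lem}\label{poor}
Let $\sigma$ be a uniformly random colouring of $G$, and let $J$ be a set of vertices at pairwise distance at least $4$. The probability that all vertices of $J$ are poor is at most $e^{-\ell^2|J|/10}$.
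\end{lem}

\begin{proof}
For an independent set $I$, at most $\ell^{|I|}z(G-I)$ colourings make all of $I$ short. By Lemma~\ref{count}, this event has probability at most $(4/\ell)^{|I|}$.

Let $J'\subseteq J$. The neighbourhoods of the vertices of $J'$ are disjoint, and their union is independent. So all of $J'$ is crowded with probability at most
\[
\Big(\tbinom{\Delta}{t}(4/\ell)^t\Big)^{|J'|}\le e^{-t|J'|}\le e^{-\ell^2|J'|/4}.
\]
Next, reveal the colours outside this union and the colours of the short vertices in it. The different neighbourhoods are then independent. By~\eqref{notcrowded}, the probability that all vertices of $J'$ are poor and not crowded is also at most $e^{-\ell^2|J'|/4}$.

If all of $J$ is poor, then one of these two events holds for some $J'$ with $|J'|\ge|J|/2$. A union bound over the set of crowded vertices in $J$ gives $2^{|J|}e^{-\ell^2|J|/8}\le e^{-\ell^2|J|/10}$.
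\end{proof}

We now build the target colouring. Molloy's theorem~\cite{Mol19} states that triangle-free graphs of maximum degree at most $D$ have chromatic number at most $(1+o(1))D/\ln D$ as $D\to\infty$. It implies that, for $1\le r\le2(\ln\Delta)^2$,
\begin{equation}\label{chi}
\text{a subgraph of $G$ of maximum degree at most $\frac{(1+\eps/10)\Delta}{mr}$ is $\lceil q/r\rceil$-colourable.}
\end{equation}

\begin{lem}\label{target}
There are a partition $Q_1,\dots,Q_m$ of $V(G)$, disjoint palettes $W_0,\dots,W_m\subseteq[k]$, and a colouring $\tau$ with the following properties. Every vertex has at most $(1+\eps/20)\Delta/m$ neighbours in each $Q_j$. We have $|W_0|=2t+1$, and for $j\ge1$ we have $|W_j|=q$ and $\tau(Q_j)\subseteq W_j$.
\end{lem}

\begin{proof}
Put each vertex in a uniformly random part. A given vertex violates the degree bound with probability $e^{-\Omega(\Delta)}$, and this event shares variables with at most $\Delta^2$ such events. So the Local Lemma gives the partition. The palettes exist because $2t+1+mq\le k$, and $\tau$ exists by~\eqref{chi} with $r=1$.
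\end{proof}

\section{Proof of the Main Theorem}\label{main}

Fix $Q_1,\dots,Q_m$, $W_0,\dots,W_m$ and $\tau$ as in Lemma~\ref{target}, and let $\sigma$ be a uniformly random colouring of $G$. We show that, with probability at least $1-1/n$, we can recolour $\sigma$ to $\tau$ while changing each vertex at most $m+2$ times. This suffices, since $m+2\le13/\eps$.

\subsection{Large Degree}

Assume (a). Let $M=\lceil(\ln\Delta)^2\rceil$ and $w=\lceil q/M\rceil$. Fix a partition of $[k]$ into palettes $C_1,\dots,C_M$ whose sizes differ by at most one. Since $mMw=(1+\eps/4+o(1))\Delta/\ln\Delta$, we have
\begin{equation}\label{sizes}
k\ge(m+1)Mw\qquad\text{and}\qquad|C_i|\ge(1+\eps/2)mw .
\end{equation}
Let $P_i=\sigma^{-1}(C_i)$. The vertices that we shall park are those of $X=P_1\cup\dots\cup P_m$, and their palette is $U=C_1\cup\dots\cup C_m$.

Put $p_u(c)=1/|L(u)|$ if $c\in L(u)$, and $p_u(c)=0$ otherwise. Call a colour $c$ \emph{heavy for $v$} if $\sum_{u\in N(v)}p_u(c)>2\ln\Delta$.

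\begin{lem}\label{typical}
With probability at least $1-1/n$, every vertex $v$ satisfies the following.
\begin{enumerate}
\item[\rm(i)] $|L(v)|\ge\ell^2$, and $|L(v)\cap C_i|\le(1+\eps/40)|L(v)|/M$ for all $i$.
\item[\rm(ii)] $v$ has at most $(1+\eps/10)\Delta/(mM)$ neighbours in each set $P_i\cap Q_j$.
\item[\rm(iii)] Fewer than $\ell$ colours of $L(v)$ are heavy for $v$.
\item[\rm(iv)] $\sum_{u\in N(v)\cap X}p_u(c)\le1/100$ for every colour $c$ that is not heavy for $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The distribution of $\sigma$ is invariant under permutations of the colours. So, given its size, $L(v)$ is a uniformly random subset of $[k]$. By Lemma~\ref{poor} and the Chernoff bound, (i) fails at $v$ with probability at most $e^{-\ell^2/10}+Me^{-\Omega(\ell^2/M)}$.

Now reveal the colours outside $N(v)$. This determines $p_u$ for all $u\in N(v)$, and hence which colours are heavy for $v$. Suppose that all neighbours of $v$ satisfy (i). Their colours are independent, with distributions $p_u$.

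The number of neighbours in $P_i\cap Q_j$ has mean at most $(1+\eps/20)(1+\eps/40)\Delta/(mM)$. So (ii) fails with probability at most $mMe^{-\Omega(\Delta/M)}$.

A given set $B$ of $\ell$ heavy colours lies in $L(v)$ with probability
\[
\prod_{u\in N(v)}\Big(1-\sum_{c\in B}p_u(c)\Big)\le e^{-2\ell\ln\Delta}.
\]
There are at most $\Delta^\ell$ such sets, so (iii) fails with probability at most $\Delta^{-\ell}$.

Each neighbour lies in $X$ with probability at most $2m/M$. So, for a colour that is not heavy, the sum in (iv) has mean at most $4m\ln\Delta/M=o(1)$. Its terms are independent and lie in $[0,\ell^{-2}]$. Hence (iv) fails with probability at most $k2^{-\ell^2/100}$.

These bounds add up to less than $e^{-\ell}$ per vertex. By (a) we have $\ell\ge(\ln n)^2\ge2\ln n$, so $ne^{-\ell}\le1/n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem under {\rm(a)}]
Let $\sigma$ satisfy (i)--(iv) at every vertex. We first park $X$, using the Local Lemma argument for list colouring from~\cite{Reed}. For $v\in X$, form $L'(v)$ from $L(v)$ by deleting $U$ and the colours that are heavy for $v$. By (i) and (iii), $|L'(v)|\ge|L(v)|/2$.

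Choose $\pi(v)\in L'(v)$ uniformly and independently. For each edge $uv$ of $G[X]$ and each $c\in L'(u)\cap L'(v)$, consider the event $\pi(u)=\pi(v)=c$. By (iv), the events involving a given vertex $v$ have total probability at most
\[
\sum_{c\in L'(v)}\frac1{|L'(v)|}\sum_{u\in N(v)\cap X}2p_u(c)\le\frac1{50}.
\]
Each event involves two vertices, so the Local Lemma gives a choice of $\pi$ that is proper on $G[X]$. As $\pi(v)\notin\sigma(N(v))$, we can recolour the vertices $v\in X$ to $\pi(v)$ in any order. The palette $U$ is now spare.

By (ii) and~\eqref{chi}, each $G[P_i\cap Q_j]$ is $w$-colourable, so each $G[P_i]$ is $mw$-colourable. For each $i\le m$, move $P_i$ onto a palette $C_i'\subseteq C_i$ of size $mw$. By~\eqref{sizes}, the palette $S=U\setminus(C_1'\cup\dots\cup C_m')$ has size at least $m\cdot(\eps/2)mw\ge mw$.

The Key Lemma now applies with the palettes $C_1',\dots,C_m',C_{m+1},\dots,C_M,S$, and takes us to $\tau$. In total each vertex changes at most six times.
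\end{proof}

\subsection{Large Girth}

Assume (b). For $0\le j\le m$, let
\[
A_j=[k]\setminus(W_0\cup\dots\cup W_j)\qquad\text{and}\qquad V_j=Q_j\cup\dots\cup Q_m,
\]
where $Q_0=\varnothing$. The plan is to move the vertices of $V_j$ out of $W_j$ and into $A_j$, and then to give $Q_j$ its target colours and delete it. The deletion makes up for the colours that were lost, in the following sense.

\begin{lem}\label{surplus}
For $0\le j\le m$ we have $|A_j|\ge t$, and every vertex has at most $(1-\eps/4)|A_j|\ln\Delta$ neighbours in $V_j$.
\end{lem}

\begin{proof}
Since $V_0=V_1$ and $A_0\supseteq A_1$, we may assume $j\ge1$. Put $x=(m-j+1)/m\in(0,1]$. Using $(1+\eps/4)/m\le\eps/8$, we get
\[
\frac{|A_j|\ln\Delta}{\Delta}\ge1+\eps-\Big(1+\frac\eps4\Big)\Big(1-x+\frac1m\Big)-o(1)\ge\Big(1+\frac\eps4\Big)x+\frac\eps2\ge\Big(1+\frac{3\eps}4\Big)x .
\]
In particular $|A_j|\ge\eps\Delta/(2\ln\Delta)\ge t$. Every vertex has at most $(1+\eps/20)x\Delta$ neighbours in $V_j$, and $1+\eps/20\le(1-\eps/4)(1+3\eps/4)$.
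\end{proof}

We carry out the plan by a random process that ignores its own conflicts, in the spirit of the wasteful colouring procedures of~\cite{Kim,MR}. It has stages $0,\dots,m$, each consisting of $T=\lceil(\ln\Delta)^4\rceil$ rounds. For each stage, each vertex receives a uniformly random \emph{time} in $[T]$ and a uniformly random ordering of $[k]$. These choices are independent of each other and of $\sigma$.

At any moment a vertex \emph{holds} one colour or nothing. Initially $v$ holds $\sigma(v)$. In stage $j$, a vertex that holds a colour of $W_j$ acts once, in the round given by its time. Its \emph{options} are the colours of $A_j$ that no neighbour holds at the start of that round.
\begin{itemize}
\item If it has at least $\ell$ options, it takes the first of them in its ordering. It \emph{clashes} if a neighbour takes the same colour in the same round, but it holds the colour regardless.
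\item If it has fewer than $\ell$ options, it \emph{starves}, and holds nothing from then on.
\end{itemize}
After stage $j$, the vertices of $Q_j$ give up their colours and hold nothing from then on. Thus during stage $j$ only vertices of $V_j$ hold colours, and these lie in $A_j\cup W_j$. Let $Z$ be the set of vertices that ever clash or starve.

\begin{lem}\label{transfer}
If $G[Z]$ is $t$-degenerate, then $\sigma$ can be recoloured to $\tau$ so that each vertex changes at most $m+2$ times.
\end{lem}

\begin{proof}
Perform the moves of stage $0$, round by round, for the vertices outside $Z$ only. Consider a vertex $v\notin Z$ that takes a colour $c\in A_0$. No neighbour holds $c$ or takes it in the same round. A neighbour $u\in Z$ still has the colour $\sigma(u)$, and either $\sigma(u)\in W_0$ or $u$ holds $\sigma(u)$ throughout stage $0$. So the step is valid. Afterwards only vertices of $Z$ have colours in $W_0$. By Lemma~\ref{degen}, we can give all of $Z$ colours in $W_0$.

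Now for $j=1,\dots,m$ do the following. Perform the moves of stage $j$ for the vertices outside $Z$. These are valid, since the vertices of $V_j\setminus Z$ have the colours that they hold, and all other vertices have colours in $W_0\cup\dots\cup W_{j-1}$. The palette $W_j$ is then spare, so we can move $Q_j\setminus Z$ onto it using $\tau$.

Finally, give each $z\in Z$ the colour $\tau(z)$. This is valid because $\tau$ does not use $W_0$. A vertex of $Z$ changes at most twice. Any other vertex changes at most once per stage, and once more to reach its target.
\end{proof}

It remains to show that $G[Z]$ is usually $t$-degenerate. Let $R=(m+1)T+2=O((\ln\Delta)^4)$. By (b), every ball of radius $R$ induces a tree.

What a vertex holds after $r$ rounds depends only on $\sigma$ and the random choices within distance $r$ of it. So the two events in the next lemma are determined inside the ball of radius $R$ around $v$.

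\begin{lem}\label{local}
Fix a vertex $v$, and condition on the colours that $\sigma$ gives to the vertices at distance more than $R$ from $v$. Each of the following events has probability at most $e^{-\ell}$.
\begin{enumerate}
\item[\rm(E1)] $v$ starves, but no neighbour of $v$ is poor under $\sigma$.
\item[\rm(E2)] More than $t$ neighbours of $v$ clash.
\end{enumerate}
\end{lem}

\begin{proof}
The \emph{history} of $v$ records $\sigma(v)$ and, for each stage, whether $v$ acts, in which round, and with what result. At most $k(1+T(k+1))^{m+1}\le\Delta^{2m+4}$ histories are possible.

For each possible history $\gamma$, define the \emph{$\gamma$-process} using the same $\sigma$ and the same random choices, except that $v$ follows $\gamma$ whatever its neighbours do. If the true history of $v$ is $\gamma$, then the two processes coincide. So we may bound probabilities in each $\gamma$-process and then sum over $\gamma$. Fix $\gamma$, and condition also on $\sigma(v)$ being the initial colour in $\gamma$.

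For $u\in N(v)$, let $B_u$ be the set of vertices within distance $R-1$ of $u$ in $G-v$. These sets are disjoint, and no edge joins two of them. Hence the restrictions of $\sigma$ to the sets $B_u$ are independent under our conditioning. The data on $B_u$ determine whether $u$ is poor. In the $\gamma$-process they also determine what $u$ holds in each round and whether $u$ clashes. So these outcomes are independent for different $u\in N(v)$.

\medskip\noindent\emph{Event} (E1).
Suppose that in $\gamma$ the vertex $v$ starves in round $r$ of stage $j$. For $u\in N(v)\cap V_j$, let $X_u$ be the colour that $u$ holds at the start of this round in the $\gamma$-process. Put $X_u=\bot$ instead if $u$ is poor or holds nothing.

Fix a colour $c$. Given the rest of $\sigma$, the colour $\sigma(u)$ is uniform on $L(u)$. So the probability that $\sigma(u)=c$ and $u$ is not poor is at most $\ell^{-2}$. In each stage, $u$ takes $c$ with probability at most $1/\ell$. Hence
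\[
\Pr(X_u=c)\le\ell^{-2}+(m+1)/\ell\le\ell^{-1/2}.
\]
If (E1) occurs with history $\gamma$, then the $X_u$ miss fewer than $\ell$ colours of $A_j$. By Lemmas~\ref{coupon} and~\ref{surplus}, this has probability at most $e^{-\ell^2/4}$. So (E1) has probability at most $\Delta^{2m+4}e^{-\ell^2/4}\le e^{-\ell}$.

\medskip\noindent\emph{Event} (E2).
We bound the probability that a given $u\in N(v)$ clashes in stage $j$ of the $\gamma$-process. Fix $\sigma$ and all random choices except the time and the ordering of $u$ for this stage. We may assume that $u$ begins the stage holding a colour of $W_j$.

Imagine running the stage without letting $u$ act. Let $F_r$ be the set of colours of $A_j$ that no neighbour of $u$ holds after $r$ rounds. No vertex gives up a colour of $A_j$ during the stage, so $F_0\supseteq F_1\supseteq\dots\supseteq F_T$.

If the time of $u$ is $r$, then in rounds $1,\dots,r$ all other vertices behave as in this imagined run. So $u$ either starves or takes a uniformly random colour of $F_{r-1}$, and it clashes only if that colour is not in $F_r$. The probability of a clash is therefore at most
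\[
\frac1T\sum_{r:\,F_{r-1}\ne\varnothing}\frac{|F_{r-1}|-|F_r|}{|F_{r-1}|}\le\frac1T\sum_{i=1}^k\frac1i\le\frac{2\ln\Delta}{T}.
\]
Summing over the stages, the expected number of neighbours of $v$ that clash is at most $2(m+1)\Delta\ln\Delta/T\le t/6$. By independence and the Chernoff bound, more than $t$ of them clash with probability at most $2^{-t}$. So (E2) has probability at most $\Delta^{2m+4}2^{-t}\le e^{-\ell}$.
\end{proof}

We finish by counting connected sets of rare events, as in~\cite{Beck}.

\begin{proof}[Proof of the Main Theorem under {\rm(b)}]
Call a vertex $v$ \emph{defective} if it is poor or if (E1) or (E2) holds at $v$. Let $J$ be a set of vertices at pairwise distance at least $2R+2$. The balls of radius $R$ around them are disjoint and not joined by edges, so they are independent given $\sigma$ outside their union. By Lemmas~\ref{poor} and~\ref{local}, for each of the three kinds of defect, any $J'\subseteq J$ consists entirely of vertices of that kind with probability at most $e^{-\ell|J'|}$. If all of $J$ is defective, some kind accounts for at least a third of $J$. Therefore
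\begin{equation}\label{joint}
\Pr(\text{all vertices of $J$ are defective})\le\big(3e^{-\ell/3}\big)^{|J|}.
\end{equation}

Suppose that $G[Z]$ is not $t$-degenerate. Then it has a connected subgraph $H$ of minimum degree greater than $t$. Every vertex of $H$ satisfies (E2) or has a neighbour that starves. A vertex that starves satisfies (E1) or has a poor neighbour. So every vertex of $H$ is within distance $2$ of a defective vertex.

Let $g$ be the girth of $G$. A breadth-first search in $H$ shows that $|V(H)|\ge t^{(g-2)/2}\ge\Delta^{(g-2)/3}$. Take a maximal set $J_0\subseteq V(H)$ whose vertices are at pairwise distance at least $2R+6$ in $G$. Every vertex of $H$ is within distance $2R+5$ of $J_0$. Hence $J_0$ is connected in the power $G^{4R+11}$, and by (b),
\[
|J_0|\ge\Delta^{(g-2)/3-2R-6}\ge\Delta\ln n\ge s,\qquad\text{where } s=\lceil\ln n\rceil .
\]
Replace each vertex of $J_0$ by a defective vertex within distance $2$, and pass to a connected subset. We obtain $s$ defective vertices, at pairwise distance at least $2R+2$, that form a connected set in $G^{4R+15}$.

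This power has maximum degree at most $\Delta^{4R+16}$, so it has at most $n(e\Delta^{4R+16})^s$ connected sets of size $s$. By~\eqref{joint}, and since $R\ln\Delta=o(\ell)$, the probability that $G[Z]$ is not $t$-degenerate is at most
\[
n\big(3e\Delta^{4R+16}e^{-\ell/3}\big)^s\le ne^{-2s}\le1/n .
\]
So for all but at most a $1/n$ fraction of the colourings $\sigma$, some outcome of the random choices makes $G[Z]$ $t$-degenerate. Lemma~\ref{transfer} completes the proof.
\end{proof}

\section{Sharpness and Open Questions}\label{sharp}

Our examples are covers of complete graphs, a familiar source of frozen colourings; see~\cite{BBP,HP} for constructions of this kind.

\begin{proof}[Proof of the Sharpness Observation]
Let $D=\binom k2$. By a theorem of Erd\H{o}s and Sachs~\cite{ES}, there is a $D$-regular graph of girth at least $g$ with at most $D^g$ vertices. Let $F$ be its bipartite double cover. Split $E(F)$ into perfect matchings $M_{ij}$, one for each pair $\{i,j\}\subseteq[k]$.

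Define $H$ on $V(F)\times[k]$ by joining $(x,i)$ to $(y,j)$ whenever $xy\in M_{ij}$. Then $H$ has $h\le k^{2g+1}$ vertices. Each vertex $(x,i)$ has exactly one neighbour with second coordinate $j$, for every $j\ne i$, and no other neighbours. So $\varphi(x,i)=i$ is a frozen $k$-colouring. A cycle of $H$ projects to a closed non-backtracking walk in $F$, so $H$ has girth at least $g$.

Let $G$ consist of $N=k^{2h}$ disjoint copies of $H$ and a star with $\Delta$ leaves. Then $n\le k^{4h}$, which gives $\ln\ln n\le3g\ln\Delta$. In a uniformly random colouring, each copy independently receives $\varphi$ with some probability $p$, where $k^{-h}\le p\le1/2$. Recolouring steps do not change the set of copies that have the colouring $\varphi$. So every component of $\C(G,k)$ has probability at most $(1-p)^N\le\exp(-k^h)\le\exp(-n^{1/4})$.
\end{proof}

We have not proved that the constant $1$ in the bound on $k$ is optimal. Lowering it for triangle-free graphs would improve the colouring bound of~\cite{Mol19}. The results on random graphs~\cite{AC,Mol18} suggest that it cannot be lowered at all, although those graphs do not satisfy our hypotheses.

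The term $(\ln\Delta)^5$ in (b) is needed only because the process has many rounds. Removing it would bring the two cases of the Main Theorem much closer together.

\begin{question}
Does the Main Theorem hold for all triangle-free graphs of girth at least $C\ln\ln n/\ln\Delta$, where $C$ depends only on $\eps$?
\end{question}

The Key Lemma uses nothing about $G$ except bounds on chromatic numbers. Triangle-freeness is needed for those bounds and for creating the first spare palette. This suggests a broader question.

\begin{question}
Fix $r\ge4$. Are there constants $C$ and $C'$ such that, for every $K_r$-free graph with $\Delta\ge(\ln n)^C$ and every $k\ge C'\Delta/\ln\Delta$, almost all $k$-colourings lie in one component?
\end{question}

\end{document}
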